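\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\up}[1]{\mathord{\uparrow}_{#1}}
\newcommand{\dn}[1]{\mathord{\downarrow}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minkowski decompositions of Coxeter permutohedra]{Demazure polytopes and Minkowski decompositions of Coxeter permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\Phi$ a finite root system, a generalized $\Phi$-permutohedron is a polytope whose edges are parallel to roots. In type $A$, each one is a signed Minkowski sum of coordinate simplices. Ardila, Castillo, Eur, and Postnikov asked for a comparable family of indecomposable polytopes in the other types, and for its mixed volumes. We prove that, for every finite reflection group, the Demazure polytopes of the fundamental weights form a Minkowski basis, which is integral when $\Phi$ is crystallographic. In the simply laced case we show that all of these polytopes are indecomposable, which answers the question in types $D_r$, $E_6$, $E_7$, and $E_8$. We also give an inversion formula for the coefficients, and a nonnegative formula and a nonvanishing criterion for the mixed volumes.
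\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group, with root system $\Phi$ spanning a Euclidean space $V$ of dimension $r$. The reflecting hyperplanes cut $V^*$ into the cones of the Coxeter fan. A polytope $P\subset V$ is a \emph{generalized $\Phi$-permutohedron} if its support function
$$
h_P(y):=\max_{p\in P}\,\langle p,y\rangle
$$
is linear on each of these cones, or equivalently if every edge of $P$ is parallel to a root \cite{ACEP}. Weight polytopes, Coxeter matroid polytopes, Coxeter associahedra, and Mirkovi\'c--Vilonen polytopes are all examples. Under Minkowski sum these polytopes form a polyhedral cone, the \emph{$\Phi$-submodular cone}. Its dimension is the cardinality of
$$
\Gamma:=W\omega_1\sqcup\dots\sqcup W\omega_r,
$$
where the $\omega_i$ are the fundamental weights. Modulo translations the cone is pointed, and its rays are spanned by the \emph{indecomposable} polytopes of positive dimension: those whose only Minkowski summands are translates of their own dilates.

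In type $A$, every generalized permutohedron is uniquely a signed Minkowski sum of coordinate simplices \cite{DK,ABD}. The simplices are indecomposable, and Postnikov computed their mixed volumes \cite{Post}. Ardila, Castillo, Eur, and Postnikov \cite[\S 9]{ACEP} asked what happens for a general $\Phi$:
\begin{enumerate}[label=(\alph*)]
\item is there a natural set of rays of the $\Phi$-submodular cone which is a basis for its linear span?
\item if so, what are the mixed volumes of these polytopes?
\end{enumerate}

Several answers are known for the fan of type $B$. Bastidas \cite{Bas} found a basis of simplices, and Padrol, Pilaud, and Ritter \cite{PPR} found a basis of shard polytopes. Eur, Fink, Larson, and Spink \cite{EFLS} gave an integral basis of simplices and computed its mixed volumes. All three constructions use the coordinates of type $B$. Shard polytopes have counterparts in the other crystallographic types, in the form of polytopes attached to bricks over preprojective algebras (see \cite{BKT,AHIKM}); these are defined through the representation theory of those algebras.

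Our goal is to give a basis defined by one elementary rule for all $W$. Each orbit $W\omega_i$ carries the Bruhat order, with least element $\omega_i$. For $\gamma\in W\omega_i$, the \emph{fundamental Demazure polytope} of $\gamma$ is
$$
P_\gamma:=\op{conv}\{\delta\in W\omega_i:\delta\le\gamma\}.
$$
When $W$ is a Weyl group, this is the weight polytope of a Demazure module in a fundamental representation \cite[Theorem 4.7]{BJK}. It is also the polytope of a Schubert Coxeter matroid; see \cite{ESS} for the role of these matroids in the theory of valuations. The $r$ polytopes $P_{\omega_i}$ are points, and they account for the translations.

\begin{definition}
For real numbers $c_\gamma$, we write $P=\sum c_\gamma P_\gamma$, and call $P$ a \emph{signed Minkowski sum} of the $P_\gamma$, if
$$
P+\sum_{c_\gamma<0}|c_\gamma|P_\gamma=\sum_{c_\gamma>0}c_\gamma P_\gamma .
$$
Equivalently, $h_P=\sum c_\gamma h_{P_\gamma}$.
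\end{definition}

Our main result is the following (cf. Theorems \ref{basis} and \ref{indec}).

\begin{theorem}\label{main}
Let $W$ be any finite reflection group.
\begin{enumerate}
\item Every generalized $\Phi$-permutohedron $P$ has a unique expression $P=\sum_{\gamma\in\Gamma}c_\gamma P_\gamma$.
\item Suppose $\Phi$ is crystallographic. Then the $c_\gamma$ are all integers if and only if the vertices of $P$ are integral weights lying in one coset of the root lattice.
\item Suppose $\Phi$ is simply laced. Then each $P_\gamma$ which is not a point spans a ray of the $\Phi$-submodular cone modulo translations.
\end{enumerate}
\end{theorem}

This answers question (a) in all simply laced types. For question (b), Theorem \ref{mv} expresses every mixed volume of the $P_\gamma$ as a sum of nonnegative terms computed from the Demazure product on $W$. Proposition \ref{hall} shows that the nonvanishing of these mixed volumes is decided by Hall's marriage condition, as it is for coordinate simplices.

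\begin{remark}
Part (3) fails at the nodes of the Coxeter diagram which lie on a multiple bond. At those nodes we obtain rays only after selecting a summand of each $P_\gamma$ (Corollary \ref{raysall}), and we do not have a canonical selection. In this respect our answer to (a) is weaker in types $F_4$, $H_3$, and $H_4$.
\end{remark}

The obstacle to proving part (1) is that the matrix of support numbers of the $P_\gamma$ is not triangular, even in type $A_2$. We compare it instead with the incidence matrix of the Bruhat order. In Section \ref{recollections} we recall how $P_\gamma$ grows in the direction of a simple root. In Section \ref{folding} we deduce that both matrices intertwine the same idempotent operators, and we check that they agree on the common eigenvectors of these operators in a subspace of codimension $r$. This forces the two matrices to differ there by a unipotent factor, from which we obtain parts (1) and (2) and a formula for the $c_\gamma$ in Section \ref{basissection}. Part (3) is proved in Section \ref{indecsection}, and mixed volumes are treated in Section \ref{volumes}. Section \ref{examples} discusses multiple bonds and works out an example.

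\subsection{Connections with toric varieties}
Suppose $\Phi$ is crystallographic, with root lattice $Q$. The Coxeter fan defines a smooth projective toric variety $X_\Phi$ whose torus has character lattice $Q$. Nef line bundles on $X_\Phi$ correspond to generalized $\Phi$-permutohedra with vertices in $Q$, taken up to translation, and tensor product corresponds to Minkowski sum \cite[Ch. 6]{CLS}. Since the nef classes generate the Picard group, Theorem \ref{main} has the following consequence.

\begin{corollary}
The classes of the polytopes $P_\gamma-\omega_i$, for $1\le i\le r$ and $\gamma\in W\omega_i\setminus\{\omega_i\}$, form a $\Z$-basis of $\op{Pic}(X_\Phi)$. If $\Phi$ is simply laced, each of them spans an extremal ray of the nef cone.
\end{corollary}

Our argument also applies to one orbit at a time. It then gives a basis for the space of height functions on the vertices of a single fundamental weight polytope (Corollary \ref{oneorbit}). For hypersimplices, this should be compared with the planar basis of Early \cite{Early}.

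\section{Notation}\label{notation}

We fix simple roots $\alpha_i\in V$, indexed by $I=\{1,\dots,r\}$. The coroots $\alpha_i^\vee\in V^*$ are defined by $s_i\mu=\mu-\langle\mu,\alpha_i^\vee\rangle\alpha_i$, where $s_i$ is the simple reflection. We write $m_{ij}$ for the order of $s_is_j$, so that $\Phi$ is simply laced when every $m_{ij}\le3$. The root system need not be irreducible or crystallographic.

The fundamental weights $\omega_i\in V$ and fundamental coweights $x_i\in V^*$ are given by $\langle\omega_i,\alpha_j^\vee\rangle=\langle\alpha_i,x_j\rangle=\delta_{ij}$. We let $w_0$ be the longest element of $W$, and define $i^*$ by $w_0\omega_i=-\omega_{i^*}$.

The invariant inner product identifies $x_i$ with a positive multiple of $\omega_i$, and $\alpha_i^\vee$ with a positive multiple of $\alpha_i$. Hence for $\delta=v\omega_i\in\Gamma$ the coweight $x_\delta:=vx_i$ is well defined, and $\langle\alpha_k,x_\delta\rangle$ has the same sign as $\langle\delta,\alpha_k^\vee\rangle$. The Coxeter fan is simplicial, and its rays are generated by the $x_\delta$ for $\delta\in\Gamma$. Its maximal cones are the chambers $vC$, where $v\in W$ and $C$ is the cone spanned by $x_1,\dots,x_r$. In particular, a function which is linear on every chamber is determined by its values at the $x_\delta$.

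If $P$ is a generalized $\Phi$-permutohedron, $\mu_v(P)$ denotes the vertex for which $h_P=\langle\mu_v(P),\cdot\,\rangle$ on $vC$. We abbreviate $h_{P_\gamma}$ to $h_\gamma$.

For $\gamma\in W\omega_i$, let $w_\gamma$ be the shortest element of $W$ with $w_\gamma\omega_i=\gamma$. The Bruhat order on $\Gamma$ is defined by declaring $\delta\le\gamma$ when $\delta$ and $\gamma$ lie in the same orbit and $w_\delta\le w_\gamma$. For $J\subseteq I$, we let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$. We write $v=v^Jv_J$, where $v_J\in W_J$ and $v^J$ is the shortest element of $vW_J$.

\section{Recollections on Demazure polytopes}\label{recollections}

We will use three standard properties of the Bruhat order; see \cite[Ch. 2]{BB} for background.
\begin{enumerate}[label=(B\arabic*)]
\item If $\gamma=w\omega_i$, then $\{\delta:\delta\le\gamma\}=\{u\omega_i:u\le w\}$.
\item If $\delta\le\gamma$, then $\delta-\gamma$ is a nonnegative combination of simple roots.
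\item The map $\gamma\mapsto w_0\gamma$ reverses the order on each orbit.
\end{enumerate}

The \emph{Demazure product} is the associative product on $W$ determined by $s_k*w=\max\{w,s_kw\}$. For $\gamma\in\Gamma$ and $k\in I$, set
$$
\up{k}\gamma=\begin{cases}s_k\gamma&\text{if }\langle\gamma,\alpha_k^\vee\rangle>0,\\ \gamma&\text{otherwise,}\end{cases}
\qquad
\dn{k}\gamma=\begin{cases}s_k\gamma&\text{if }\langle\gamma,\alpha_k^\vee\rangle<0,\\ \gamma&\text{otherwise.}\end{cases}
$$
If $\gamma=w\omega_i$, then $\up{k}\gamma=(s_k*w)\omega_i$ and $\dn{k}\gamma=\min\{w,s_kw\}\,\omega_i$. Thus these are the larger and the smaller of $\gamma$ and $s_k\gamma$.

\begin{lemma}\label{lifting}
For $\gamma,\delta\in\Gamma$ and $k\in I$, we have $\delta\le\up{k}\gamma$ if and only if $\dn{k}\delta\le\gamma$.
\end{lemma}

\begin{proof}
We may assume $\gamma=w\omega_i$ and $\delta\in W\omega_i$. The lifting property \cite[Proposition 2.2.7]{BB} gives, for $u\in W$,
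\begin{equation}\label{liftW}
u\le s_k*w\iff\min\{u,s_ku\}\le w.
\end{equation}
If $\delta\le\up{k}\gamma$, then $\delta=u\omega_i$ for some $u\le s_k*w$ by (B1), so $\dn{k}\delta\le\gamma$ by \eqref{liftW}. Conversely, suppose $\dn{k}\delta=u\omega_i$ with $u\le w$. Then $u$ and $s_ku$ both lie below $s_k*w$ by \eqref{liftW}, and one of them sends $\omega_i$ to $\delta$.
\end{proof}

Let $\varphi_k:V^*\to V^*$ be the map which folds along the wall of $\alpha_k$. That is, $\varphi_k(y)=y$ if $\langle\alpha_k,y\rangle\ge0$, and $\varphi_k(y)=s_ky$ otherwise. Note that $\varphi_k(x_\delta)=x_{\dn{k}\delta}$.

For Weyl groups, the next two statements are the forms taken by \cite[Corollary 4.6 and Theorem 6.9]{BJK} in terms of support functions. We include proofs because we also need the noncrystallographic case.

\begin{lemma}\label{fold}
For $\gamma\in\Gamma$ and $k\in I$, we have $h_{\up{k}\gamma}=h_\gamma\circ\varphi_k$.
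\end{lemma}

\begin{proof}
By Lemma \ref{lifting}, the set $\{\delta:\delta\le\up{k}\gamma\}$ is stable under $s_k$. So both sides are $s_k$-invariant functions, and it suffices to compare them at a point $y$ with $\langle\alpha_k,y\rangle\ge0$. Since $P_\gamma\subseteq P_{\up{k}\gamma}$, we have $h_\gamma(y)\le h_{\up{k}\gamma}(y)$. On the other hand, if $\delta\le\up{k}\gamma$, then $\dn{k}\delta\le\gamma$, and $\dn{k}\delta-\delta$ is a nonnegative multiple of $\alpha_k$. Therefore $\langle\delta,y\rangle\le\langle\dn{k}\delta,y\rangle\le h_\gamma(y)$.
\end{proof}

Define $u\triangleright v:=(u*(vw_0))w_0$. This is an action of the monoid $(W,*)$ on $W$, and $s_k\triangleright v=\min\{v,s_kv\}$.

\begin{corollary}\label{support}
Let $\gamma\in W\omega_i$, $v\in W$, and $x\in C$. Then
$$
h_\gamma(vx)=\langle\omega_i,(w_\gamma^{-1}\triangleright v)x\rangle .
$$
In particular, $P_\gamma$ is a generalized $\Phi$-permutohedron, and $\mu_v(P_\gamma)=v(w_\gamma^{-1}\triangleright v)^{-1}\omega_i$.
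\end{corollary}

\begin{proof}
Take a reduced word $w_\gamma=s_{k_1}\cdots s_{k_m}$, so that $\gamma=\up{k_1}\cdots\up{k_m}\omega_i$. By Lemma \ref{fold}, $h_\gamma=h_{\omega_i}\circ\varphi_{k_m}\circ\dots\circ\varphi_{k_1}$. Now use that $h_{\omega_i}=\langle\omega_i,\cdot\,\rangle$ and that $\varphi_k(vx)=(s_k\triangleright v)x$ for $x\in C$.
\end{proof}

\section{Folding operators}\label{folding}

Throughout this section we fix a nonempty subset $S\subseteq I$ and put $\Gamma_S=\bigsqcup_{i\in S}W\omega_i$. Theorem \ref{main} needs only the case $S=I$.

Let $A$ be the real vector space with basis $\{[\gamma]:\gamma\in\Gamma_S\}$. We write its elements as $a=\sum a(\gamma)[\gamma]$. Let $F$ be the space of real functions on $\Gamma_S$. For each $k\in I$ we define idempotent linear operators on these two spaces, both denoted $\pi_k$, by
$$
\pi_k[\gamma]=[\up{k}\gamma],\qquad (\pi_kf)(\delta)=f(\dn{k}\delta).
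$$
We will compare the two linear maps $\Psi,Z:A\to F$ given by
$$
(\Psi a)(\delta)=\sum_{\gamma}a(\gamma)\,h_\gamma(x_\delta),\qquad (Za)(\delta)=\sum_{\gamma\ge\delta}a(\gamma).
$$
The first records support numbers. The second is unitriangular, with inverse
\begin{equation}\label{mobius}
(Z^{-1}f)(\gamma)=\sum_{\delta\ge\gamma}\op{m}(\gamma,\delta)f(\delta).
\end{equation}
Here $\op{m}$ is the M\"obius function of the Bruhat order on $\Gamma$. It was computed by Deodhar \cite{Deo}, and takes only the values $0$ and $\pm1$.

\begin{lemma}\label{intertwine}
For every $k\in I$, we have $\Psi\pi_k=\pi_k\Psi$ and $Z\pi_k=\pi_kZ$.
\end{lemma}

\begin{proof}
Apply each side to $[\gamma]$ and evaluate at $\delta$. The first identity becomes Lemma \ref{fold} at the point $x_\delta$, and the second becomes Lemma \ref{lifting}.
\end{proof}

To remove the translations, we pass to the subspaces
\begin{align*}
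A^0&=\Big\{a\in A:\sum_{\gamma\in W\omega_i}a(\gamma)=0\text{ for all }i\in S\Big\},\\
F^0&=\{f\in F:f(\omega_i)=0\text{ for all }i\in S\}.
\end{align*}
Each $\pi_k$ preserves $A^0$. Since $(Za)(\omega_i)$ is the sum of the coefficients of $a$ on $W\omega_i$, the map $Z$ restricts to an isomorphism $A^0\to F^0$. By (B2), $h_\gamma(x_j)=\langle\omega_i,x_j\rangle$ for every $\gamma\in W\omega_i$ and $j\in I$. Hence $\Psi$ also maps $A^0$ into $F^0$.

For $i\in S$, set
$$
e_i:=[w_0\omega_i]-[w_0s_i\omega_i]\in A^0 .
$$

\begin{lemma}\label{socle}
Let $U\subseteq A^0$ be a nonzero subspace which is stable under every $\pi_k$. Then $U$ contains $e_i$ for some $i\in S$.
\end{lemma}

\begin{proof}
We first find a common eigenvector in $U$. Number the elements $\gamma_1,\gamma_2,\dots$ of $\Gamma_S$ so that larger elements in the Bruhat order come earlier. The span $A_n$ of $[\gamma_1],\dots,[\gamma_n]$ is then stable under every $\pi_k$. If $n$ is least such that $U\cap A_n\ne0$, this intersection is a line stable under every $\pi_k$. Let $a$ span it.

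As $\pi_k$ is idempotent, $\pi_ka$ is either $a$ or $0$. Let $K=\{k\in I:\pi_ka=0\}$, and let $\Omega=\{\gamma:a(\gamma)\ne0\}$. We read off two facts from the definition of $\pi_k$.
\begin{enumerate}[label=(\roman*)]
\item If $k\notin K$, then $a$ lies in the image of $\pi_k$, so $\langle\gamma,\alpha_k^\vee\rangle\le0$ for all $\gamma\in\Omega$.
\item If $k\in K$, then $a(s_k\gamma)=-a(\gamma)$ for all $\gamma$. So $s_k$ preserves $\Omega$ and fixes no element of it.
\end{enumerate}

By (ii), $\Omega$ is a union of $W_K$-orbits. Each such orbit contains a weight $\gamma$ with $\langle\gamma,\alpha_k^\vee\rangle\le0$ for all $k\in K$. By (i) this $\gamma$ is antidominant, so $\gamma=w_0\omega_i=-\omega_{i^*}$ for some $i\in S$. It is fixed by $s_k$ for every $k\ne i^*$, so (ii) forces $K\subseteq\{i^*\}$.

If $K$ were empty, $\Omega$ would contain at most one element from each orbit $W\omega_i$. That is impossible for a nonzero element of $A^0$. Hence $K=\{i^*\}$. This determines $i$, so $\Omega$ is the single $W_K$-orbit
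$$
\{w_0\omega_i,\ s_{i^*}w_0\omega_i\}=\{w_0\omega_i,\ w_0s_i\omega_i\}.
$$
By (ii), $a$ is a nonzero multiple of $e_i$.
\end{proof}

\begin{remark}
The $\pi_k$ define an action of the $0$-Hecke algebra of $W$. Lemma \ref{socle} is a concrete instance of the known fact that the indecomposable projective modules of this algebra have simple socles; see \cite{Nor,Fay}.
\end{remark}

\begin{lemma}\label{agree}
For each $i\in S$, both $\Psi e_i$ and $Ze_i$ equal the indicator function of $\{w_0\omega_i\}$.
\end{lemma}

\begin{proof}
If $\gamma\in W\omega_i$ and $\gamma\ne\omega_i$, then every reduced word for $w_\gamma$ ends in $s_i$, so $\gamma\ge s_i\omega_i$. By (B3), the weights $\delta\le w_0s_i\omega_i$ are therefore all the elements of $W\omega_i$ other than $w_0\omega_i$. This proves the claim for $Ze_i$. It also shows that
$$
(\Psi e_i)(\delta)=\max_{\gamma\in W\omega_i}\langle\gamma,x_\delta\rangle-\max_{\gamma\in W\omega_i\setminus\{w_0\omega_i\}}\langle\gamma,x_\delta\rangle .
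$$
This difference vanishes unless $w_0\omega_i$ is the only point of $W\omega_i$ at which $x_\delta$ is maximal.

Write $x_\delta=vx_j$. By (B2), $x_\delta$ attains its maximum on $W\omega_i$ at $v\omega_i$. If $j\ne i$, it takes the same value at $vs_i\omega_i=v\omega_i-v\alpha_i$, so the difference vanishes. If $j=i$, it vanishes unless $\delta=v\omega_i$ equals $w_0\omega_i$. In that last case we apply $w_0$ and use (B2) once more:
$$
(\Psi e_i)(w_0\omega_i)=\langle\omega_i,x_i\rangle-\max_{\gamma\ge s_i\omega_i}\langle\gamma,x_i\rangle=\langle\omega_i-s_i\omega_i,x_i\rangle=\langle\alpha_i,x_i\rangle=1 .
$$
\end{proof}

We can now make the comparison. Define
$$
N:=1-Z^{-1}\Psi:A^0\to A^0 .
$$

\begin{proposition}\label{nilpotent}
The operator $N$ is nilpotent. Consequently $\Psi:A^0\to F^0$ is an isomorphism, with inverse given by the finite sum $\sum_{m\ge0}N^mZ^{-1}$.
\end{proposition}

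\begin{proof}
Let $U$ be the image of $N^d$, where $d=\dim A^0$. Then $N$ maps $U$ bijectively onto itself. By Lemma \ref{intertwine}, $N$ commutes with each $\pi_k$, so $U$ is stable under each $\pi_k$. If $U$ were nonzero, it would contain some $e_i$ by Lemma \ref{socle}. But $Ne_i=0$ by Lemma \ref{agree}, which contradicts the injectivity of $N$ on $U$. So $N^d=0$. The second statement follows from $\Psi=Z(1-N)$.
\end{proof}

\begin{corollary}\label{oneorbit}
For every nonempty $S\subseteq I$, the matrix $\big(h_\gamma(x_\delta)\big)_{\gamma,\delta\in\Gamma_S}$ is invertible.
\end{corollary}

\begin{proof}
By Proposition \ref{nilpotent}, it remains to see that $\Psi$ induces an isomorphism $A/A^0\to F/F^0$. The induced map has matrix $(\langle\omega_i,x_j\rangle)_{i,j\in S}$. Up to positive scalings of its columns, this is the Gram matrix of the linearly independent vectors $\omega_i$, $i\in S$.
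\end{proof}

\section{The Minkowski basis}\label{basissection}

From now on $S=I$. The following theorem contains parts (1) and (2) of Theorem \ref{main}.

\begin{theorem}\label{basis}
Let $P$ be a generalized $\Phi$-permutohedron. Put $t=\mu_e(P)$, and define $f\in F^0$ by $f(\delta)=h_P(x_\delta)-\langle t,x_\delta\rangle$. Then there are unique real numbers $c_\gamma$ with $P=\sum_{\gamma\in\Gamma}c_\gamma P_\gamma$, and they are given by
\begin{equation}\label{coefficients}
\sum_{\gamma\in\Gamma}c_\gamma[\gamma]=\sum_{i\in I}\langle t,\alpha_i^\vee\rangle[\omega_i]+\sum_{m\ge0}N^mZ^{-1}f .
\end{equation}
If $\Phi$ is crystallographic, the $c_\gamma$ are all integers if and only if the vertices of $P$ are integral weights lying in one coset of $Q$.
\end{theorem}

\begin{proof}
The functions $h_P$ and $h_\gamma$ are linear on every chamber. So $P=\sum c_\gamma P_\gamma$ holds exactly when $\Psi$ sends $\sum c_\gamma[\gamma]$ to the function $\delta\mapsto h_P(x_\delta)$. Existence and uniqueness thus follow from Corollary \ref{oneorbit}. Since $t=\sum\langle t,\alpha_i^\vee\rangle\omega_i$, the map $\Psi$ sends the first sum on the right of \eqref{coefficients} to $\delta\mapsto\langle t,x_\delta\rangle$. It sends the second sum to $f$ by Proposition \ref{nilpotent}. This proves \eqref{coefficients}.

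Now let $\Phi$ be crystallographic, so that every $x_\delta$ is integer-valued on $Q$. The vectors of $A^0$ with integer coefficients form a lattice, spanned by the differences $[\gamma]-[\omega_i]$ with $\gamma\in W\omega_i$. The image of such a difference under $\Psi$ lists the support numbers of $P_\gamma-\omega_i$, whose vertices lie in $Q$. So this image is integer-valued. By \eqref{mobius}, $Z^{-1}$ sends integer-valued functions to integer vectors. Hence $N$ preserves the lattice.

Suppose the vertices of $P$ are integral weights in one coset of $Q$. Then the numbers $\langle t,\alpha_i^\vee\rangle$ are integers, and $f$ is integer-valued because $P-t$ has vertices in $Q$. So \eqref{coefficients} is an integer vector. Conversely, suppose the $c_\gamma$ are integers. For each $v$ we have $\mu_v(P)=\sum c_\gamma\mu_v(P_\gamma)$. This is an integral weight, congruent modulo $Q$ to $\sum_i\sum_{\gamma\in W\omega_i}c_\gamma\omega_i$, which does not depend on $v$.
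\end{proof}

The basis also detects parabolic symmetry.

\begin{corollary}
Let $P=\sum c_\gamma P_\gamma$ and $K\subseteq I$. Then $P$ is $W_K$-stable if and only if $P_\gamma$ is $W_K$-stable whenever $c_\gamma\ne0$.
\end{corollary}

\begin{proof}
One direction is clear. For the other, suppose $P$ is $W_K$-stable, and let $k\in K$ and $c=\sum c_\gamma[\gamma]$. Since $h_P$ is $s_k$-invariant, $\pi_k\Psi c=\Psi c$. By Lemma \ref{intertwine} and the injectivity of $\Psi$, we get $\pi_kc=c$. So $c_\gamma\ne0$ implies $\up{k}\gamma=\gamma$, and then $h_\gamma$ is $s_k$-invariant by Lemma \ref{fold}.
\end{proof}

\section{Indecomposability in types A, D, E}\label{indecsection}

We show that the graph of $P_\gamma$ is rigid, by attaching its vertices one at a time along two edges each. This way of proving indecomposability goes back to Shephard \cite{She} and Kallay \cite{Kal}. We first record the edges to be used. The points of $W\omega_i$ lie on a sphere, so every $\delta\le\gamma$ is a vertex of $P_\gamma$, and no three vertices are collinear.

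\begin{lemma}\label{edges}
Let $\gamma\in W\omega_i$ and $v\in W$. If $v\omega_i\le\gamma$ and $vs_i\omega_i\le\gamma$, then these two weights span an edge of $P_\gamma$.
\end{lemma}

\begin{proof}
Let $y=\sum_{j\ne i}x_j$. By (B2), the points of $W\omega_i$ at which $y$ is maximal are those on the line $\omega_i+\R\alpha_i$, namely $\omega_i$ and $s_i\omega_i$. So the face of $P_\gamma$ on which $vy$ is maximal is the segment from $v\omega_i$ to $vs_i\omega_i$.
\end{proof}

\begin{theorem}\label{indec}
Let $i\in I$ be such that $m_{ij}\le3$ for all $j$. Then $P_\gamma$ is indecomposable for every $\gamma\in W\omega_i\setminus\{\omega_i\}$.
\end{theorem}

\begin{proof}
Suppose $P_\gamma=R+R'$. Each face of $P_\gamma$ is the sum of the corresponding faces of $R$ and $R'$. So each vertex $\delta$ of $P_\gamma$ determines a vertex $p(\delta)$ of $R$, and every vertex of $R$ arises in this way. Moreover, if $\delta$ and $\delta'$ span an edge, then $p(\delta)-p(\delta')$ is a nonnegative multiple of $\delta-\delta'$.

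By Lemma \ref{edges}, $\omega_i$ and $s_i\omega_i$ span an edge, so $p(\omega_i)-p(s_i\omega_i)=c\,(\omega_i-s_i\omega_i)$ for some $c\ge0$. Set $g(\delta)=p(\delta)-c\delta$. Along any edge, the change in $g$ is parallel to that edge. We claim that $g(\delta)=g(\omega_i)$ for every $\delta\le\gamma$. Given the claim, $R=cP_\gamma+g(\omega_i)$, which is what we want.

We induct on the length of $v=w_\delta$. For lengths $0$ and $1$ the claim holds by the choice of $c$. Otherwise there is a reduced factorization $v=us_js_i$ with $j\ne i$. If $s_j$ commuted with $s_i$, then $vs_j=us_i$ would be a shorter element sending $\omega_i$ to $\delta$. Hence $m_{ij}=3$. We have $\delta=v\omega_i=(vs_j)\omega_i$, and, using $(s_js_i)^2=s_is_j$,
$$
vs_i\omega_i=us_j\omega_i=u\omega_i,\qquad (vs_j)s_i\omega_i=us_is_j\omega_i=us_i\omega_i .
$$
Both $u$ and $us_i$ are products of proper subwords of a reduced word for $v$. So the weights $u\omega_i$ and $us_i\omega_i$ lie below $\delta$, and $g$ takes the value $g(\omega_i)$ at both of them by induction. By Lemma \ref{edges}, applied to $v$ and to $vs_j$, each of them spans an edge with $\delta$. Thus $g(\delta)-g(\omega_i)$ is parallel to both edges.

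The three weights $u\omega_i$, $us_i\omega_i$, and $\delta=us_js_i\omega_i$ are distinct, so they are not collinear. Therefore the two edges have different directions, and $g(\delta)=g(\omega_i)$.
\end{proof}

When $\Phi$ is simply laced, the hypothesis of Theorem \ref{indec} holds for every $i$. This completes the proof of Theorem \ref{main}.

\section{Mixed volumes}\label{volumes}

We normalize volume so that the simple roots span a parallelepiped of volume $1$. We normalize the mixed volume so that $\op{MV}(P,\dots,P)=r!\op{vol}(P)$.

For $\gamma\in W\omega_i$, $v\in W$, and $j\in J\subseteq I$, define
$$
d_\gamma(v;J,j):=\big\langle\omega_i,\ (w_\gamma^{-1}\triangleright v)\,x_j-(w_\gamma^{-1}\triangleright v^J)\,v_J\,x_j\big\rangle .
$$
By Corollary \ref{support},
\begin{equation}\label{height}
d_\gamma(v;J,j)=h_\gamma(vx_j)-\langle\mu_{v^J}(P_\gamma),vx_j\rangle .
\end{equation}
So these numbers are nonnegative, and they are integers when $\Phi$ is crystallographic. Unwinding the classical facet recursion expresses all mixed volumes of the basis in terms of them.

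\begin{theorem}\label{mv}
For a permutation $\sigma$ of $I$, put $J_k^\sigma=\{\sigma(k),\dots,\sigma(r)\}$. Then for any $\gamma_1,\dots,\gamma_r\in\Gamma$,
$$
\op{MV}(P_{\gamma_1},\dots,P_{\gamma_r})=\sum_{\sigma}\ \sum_{v\in W}\ \prod_{k=1}^r d_{\gamma_k}\big(v;J_k^\sigma,\sigma(k)\big).
$$
\end{theorem}

\begin{proof}
Write $P_k=P_{\gamma_k}$. The cones of the Coxeter fan correspond to the cosets $vW_J$, the cone $\tau$ of $vW_J$ being spanned by the $vx_j$ with $j\notin J$. Let $P_k^\tau$ be the face of $P_k$ on which all elements of $\tau$ are maximal. Its vertices are the $\mu_u(P_k)$ with $u\in vW_J$, and it is parallel to the space $V_\tau$ spanned by the $v\alpha_j$ with $j\in J$. We normalize volume on $V_\tau$ by this basis. The normalization depends only on the coset, since elements of $W_J$ have determinant $\pm1$ on the span of the $\alpha_j$, $j\in J$.

For $\tau$ of dimension $k-1$, let $M(\tau)$ be the mixed volume of $P_k^\tau,\dots,P_r^\tau$ in $V_\tau$, with $M(\tau)=1$ when $\tau$ is a chamber. We wish to compute $M(\{0\})$.

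Suppose $k\le r$. Each $k$-dimensional cone $\tau'\supset\tau$ is obtained by adding one ray generator $y=ux_j$, with $u\in vW_J$ and $j\in J$. The restrictions of these $y$ to $V_\tau$ generate the rays of the Coxeter fan of $vW_Jv^{-1}$, which refines the normal fan of every $P_l^\tau$. The maximum of $y$ on $P_k^\tau$ is $h_{P_k}(y)$, since it is attained at $\mu_u(P_k)$. Also, $y$ vanishes on $V_{\tau'}$ and takes the value $1$ on $u\alpha_j$, so it measures height compatibly with our two normalizations. The facet recursion for mixed volumes \cite[\S5.1]{Sch}, applied after translating $P_k^\tau$ by $-\mu_{v^J}(P_k)$, therefore reads
$$
M(\tau)=\sum_{\tau'\supset\tau}\big(h_{P_k}(y)-\langle\mu_{v^J}(P_k),y\rangle\big)\,M(\tau').
$$

Iterating gives a sum over the maximal chains of cones. These chains are in bijection with the pairs $(\sigma,v)$, the $k$-th step adding the generator $vx_{\sigma(k)}$ to the cone of $vW_{J_k^\sigma}$. By \eqref{height}, that step contributes the factor $d_{\gamma_k}(v;J_k^\sigma,\sigma(k))$.
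\end{proof}

Deciding whether this sum vanishes is much easier than evaluating it. Let $\op{supp}(\gamma)\subseteq I$ be the set of indices occurring in a reduced word for $w_\gamma$.

\begin{proposition}\label{hall}
We have $\op{MV}(P_{\gamma_1},\dots,P_{\gamma_r})>0$ if and only if the sets $\op{supp}(\gamma_1),\dots,\op{supp}(\gamma_r)$ have a system of distinct representatives.
\end{proposition}

\begin{proof}
We first observe, as in \cite[\S10]{BJK}, that the linear space parallel to $P_\gamma$ is spanned by the $\alpha_k$ with $k\in\op{supp}(\gamma)$. It is contained in this span by (B1). For the reverse inclusion, apply the letters of a reduced word for $w_\gamma$ to $\omega_i$ one at a time, from the right. Each letter $s_k$ moves the weight by a multiple of $\alpha_k$, which is nonzero because $w_\gamma$ is shortest. All the weights visited are vertices of $P_\gamma$.

By Minkowski's criterion \cite[Theorem 5.1.8]{Sch}, the mixed volume is positive if and only if $\dim\sum_{k\in L}P_{\gamma_k}\ge|L|$ for every $L\subseteq\{1,\dots,r\}$. This dimension is $|\bigcup_{k\in L}\op{supp}(\gamma_k)|$, so Hall's theorem finishes the proof.
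\end{proof}

Mixed volumes are multilinear in the support functions. Hence the volume of an arbitrary generalized $\Phi$-permutohedron is
$$
\op{vol}(P)=\frac1{r!}\sum c_{\gamma_1}\cdots c_{\gamma_r}\op{MV}(P_{\gamma_1},\dots,P_{\gamma_r}).
$$
Here the $c_\gamma$ are given by \eqref{coefficients}, the mixed volumes are given by Theorem \ref{mv}, and the sum runs over the $r$-tuples satisfying the condition of Proposition \ref{hall}.

\section{Multiple bonds and an example}\label{examples}

\subsection{Nodes on a multiple bond}
The hypothesis of Theorem \ref{indec} cannot be dropped. If $m_{ij}\ge4$ and $w$ is the longest element of $W_{\{i,j\}}$, then $P_{w\omega_i}$ is a polygon with $m_{ij}$ sides, and the only indecomposable polygons are triangles. An irreducible finite Coxeter diagram has at most one such bond, so the theorem still covers all but two of its nodes. At those two nodes we have the following substitute.

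\begin{corollary}\label{raysall}
Let $W$ be any finite reflection group. For each $\gamma\in\Gamma\setminus\{\omega_1,\dots,\omega_r\}$, one can choose an indecomposable Minkowski summand $R_\gamma$ of $P_\gamma$ so that the $R_\gamma$ form a basis for the span of the $\Phi$-submodular cone modulo translations.
\end{corollary}

\begin{proof}
Work modulo translations, so that the cone is pointed and polyhedral. Write each $P_\gamma$ as a sum of elements lying on rays. By Theorem \ref{basis}, the determinant of the $P_\gamma$ is nonzero. When we expand it multilinearly, at least one term is nonzero, and this term supplies the $R_\gamma$.
\end{proof}

\subsection{Type $A_2$}
After translating $\omega_i$ to the origin, the fundamental Demazure polytopes of positive dimension are the segments $E_i=\op{conv}\{0,-\alpha_i\}$ and the triangles $T_i=\op{conv}\{0,-\alpha_i,-\alpha_1-\alpha_2\}$, for $i=1,2$. We list their support numbers at the nondominant rays, along with those of the segment $L=\op{conv}\{0,-\alpha_1-\alpha_2\}$.
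$$
\begin{array}{|c|cccc|}\hline
 & s_1x_1 & s_2s_1x_1 & s_2x_2 & s_1s_2x_2\\\hline
E_1&1&0&0&1\\
T_1&1&1&0&1\\
E_2&0&1&1&0\\
T_2&0&1&1&1\\\hline
L&0&1&0&1\\\hline
\end{array}
$$
Each of the first four rows has at least two nonzero entries, so no reordering makes this matrix triangular. Identify these four polytopes with the corresponding vectors $[\gamma]-[\omega_i]$ of $A^0$. Then $e_i=T_i-E_i$, and
$$
NE_1=NT_1=-e_2,\qquad NE_2=NT_2=-e_1,
$$
so $N^2=0$. Applying $Z^{-1}$ to the last row gives $e_1+e_2$, which $N$ kills. Formula \eqref{coefficients} therefore yields
$$
L=T_1+T_2-E_1-E_2,
$$
which compares the two familiar decompositions of the hexagon, into three segments and into two triangles.

\end{document}
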